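# A universal manifold for quadratic ODEs, and Tao's embedding theorem with viscosity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tao proved that every energy-conserving quadratic ODE on $\mathbb R^n$ embeds linearly in the Euler equations of a compact Riemannian manifold that depends on the ODE. We strengthen this in two ways. First, one Riemannian manifold, depending only on $n$, contains all such ODEs. Second, the theorem extends to the Navier–Stokes equations: we give a necessary and sufficient condition for $\dot y=B(y,y)-\nu Ay$ to embed when $A$ is invertible. The viscous embedding has dimension $O(n^2)$ and zero pressure, and works simultaneously for every viscosity and for the Hodge, Bochner and deformation Laplacians. We also prove lower bounds on the dimension, and show that flat manifolds are not universal in the viscous case.

## 1. Introduction

Unless stated otherwise, manifolds are compact, connected, oriented and without boundary. All fields are smooth. On $(M,g)$ consider

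$$\partial_tu+\nabla_uu+\nu\Delta u=-\operatorname{grad}p+f,\qquad \operatorname{div}u=0. \tag{NS}$$

For $\nu=0$ and $f=0$ these are the Euler equations. Three choices of $\Delta$ are in use (see [5, 7]): the Hodge, Bochner and deformation Laplacians

$$\Delta_H=\nabla^*\nabla+\mathrm{Ric},\qquad \Delta_B=\nabla^*\nabla,\qquad \Delta_D=\nabla^*\nabla-\mathrm{Ric}.$$

An *embedding* of an ODE on $\mathbb R^n$ is an injective linear map $U$ from $\mathbb R^n$ to divergence-free vector fields that sends every solution $y(t)$ to a solution $U(y(t))$ of (NS), with $f=0$ and some pressure.

A symmetric bilinear map $B:\mathbb R^n\times\mathbb R^n\to\mathbb R^n$ is *conservative* if $\langle B(y,y),y\rangle\equiv0$ for some inner product. Let $\mathcal C_n$ be the space of those $B$ for which this holds with the Euclidean inner product. It is the kernel of a surjection onto the cubic forms, so

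$$d_n:=\dim\mathcal C_n=n\binom{n+1}2-\binom{n+2}3=\frac{n(n^2-1)}3 .$$

### Previous results

Tao [11] proved that $\dot y=B(y,y)$ embeds in the Euler equations of some $(M,g)$ if and only if $B$ is conservative. His manifold is $SO(n)\times\mathbb T^{n+1}$; one can take $SO(n)\times\mathbb T^n$, as recorded in [12]. He stresses that the Riemannian manifold depends on $B$ and on $n$, notes that its dimension is quadratic in $n$, and asks whether flat manifolds suffice.

Torres de Lizaur [12] used Tao's theorem to realize all polynomial flows on spheres and tori, and a dense set of flows on any compact manifold, on invariant manifolds of the Euler equations. Cardona, Miranda and Peralta-Salas [4] then obtained Turing complete Euler dynamics. These results are inviscid, and the metric is built from the given flow. On flat tori, Enciso, Peralta-Salas and Torres de Lizaur [8] realized quasi-periodic flows.

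With viscosity, particular phenomena have been constructed, such as steady flows with Turing complete particle paths [6] and chaotic forced flows on tori [13]. I know of no earlier viscous version of Tao's criterion, no version with a metric independent of $B$, and no lower bound on the dimension that grows with $n$.

### New results

**Theorem A (one manifold for all $B$).** *Let $k=d_n+1$. Each of the manifolds $SO(n)\times\mathbb T^{nk}$ and $SO(n+k)$ has a metric, depending only on $n$, with the following property: $\dot y=B(y,y)$ embeds in its Euler equations if and only if $B$ is conservative. The pressure can be taken to be zero. On $SO(n+k)$ the metric is left-invariant and can be taken arbitrarily close to a bi-invariant metric.*

The main theorem uses the compact Lie group

$$G_N=SO(N)^4\times\mathbb T^{N(N-1)/2},\qquad \dim G_N=\tfrac52N(N-1).$$

**Theorem B (viscous embedding criterion).** *Let $B$ be a symmetric bilinear map and $A$ an invertible linear map on $\mathbb R^n$. The following are equivalent.*

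1. *For some $\nu>0$, some $(M,g)$ and one of the three Laplacians, $\dot y=B(y,y)-\nu Ay$ embeds in* (NS).
2. *There is an inner product for which $\langle B(y,y),y\rangle\equiv 0$ and $A$ is symmetric and positive definite.*
3. *For $N=\max(5,n+2)$, there are a left-invariant metric on $G_N$ and an injective linear map $U$ into the left-invariant fields such that*
$$\nabla_{U(y)}U(y)=-U(B(y,y)),\qquad \Delta_HU(y)=\Delta_BU(y)=\Delta_DU(y)=U(Ay). \tag{1}$$

*Moreover, if $A$ is a symmetric positive definite matrix and $N=\max(5,n+d_n+2)$, then a single left-invariant metric on $G_N$ admits such a map $U$ for every $B\in\mathcal C_n$.*

By (1), the same $U$ is an embedding for every $\nu\ge0$, with zero pressure. Taking $\nu=0$ recovers Tao's existence theorem, with dimension of the same order. For $\nu>0$, every mean-zero Fourier–Galerkin truncation of the Navier–Stokes equations on $\mathbb T^3$ becomes an exact invariant subsystem of the Navier–Stokes equations on some $G_N$.

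**Corollary C (steady forcing).** *Take $\nu=1$ and any of the three Laplacians.*

(a) *Let $F$ be a polynomial vector field of degree at most two on $\mathbb R^n$. Suppose that*
$$\langle F(y),y-y_0\rangle\le C-\delta|y|^2$$
*for some inner product, some $y_0$, and constants $C,\delta>0$. Then* (NS) *on some $G_N$, with a time-independent force, has an invariant affine $n$-space on which it is exactly $\dot y=F(y)$. This includes the Lorenz system for all positive parameters.*

(b) *For every $B\in\mathcal C_n$, the flow of $\dot y=B(y,y)$ on the unit sphere occurs on an invariant sphere of* (NS) *on some $G_N$, with a time-independent force.*

The flows of [4, 12] lie on invariant submanifolds of such spheres, so (b) transfers all of them to positive viscosity.

**Theorem D (obstructions).**

(a) *Let $n\ge2$ and $c_j\ne0$. If the dyadic model (cf. [9])*
$$\dot y_j=c_{j-1}y_{j-1}^2-c_jy_jy_{j+1}\quad(1\le j\le n),\qquad y_0=y_{n+1}=0, \tag{2}$$
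*embeds in the Euler equations of $(M,g)$, then $\dim M\ge(n+5)/6$.*

(b) *For almost every $B\in\mathcal C_n$ and every Euler embedding $U$ of $B$, the fields $U(y)$ generate a Lie algebra of dimension at least $n^2/6-n/4-2$. If evaluation at some point is injective on this Lie algebra, the same bound holds for $\dim M$.*

(c) *For $\nu>0$, the system $\dot y_1=-y_1y_2-\nu y_1$, $\dot y_2=y_1^2-5\nu y_2$ satisfies condition 2 of Theorem B, but embeds in* (NS) *on no compact flat manifold of any dimension.*

Thus the dependence on $B$ in Tao's theorem can be removed, while the dependence on $n$ cannot. For example, the 14-mode dyadic model embeds on no 3-manifold. The injectivity condition in (b) holds for Tao's construction and for all embeddings by left-invariant fields. Within that class, the order $n^2$ in Theorem B is optimal.

## 2. Preliminaries

### Necessity

Suppose $U$ embeds $\dot y=B(y,y)-\nu Ay$, with $\nu\geq 0$. For every $y$, the field

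$$\big[U(B(y,y))+\nabla_{U(y)}U(y)\big]+\nu\big[\Delta U(y)-U(Ay)\big]$$

is a gradient. The first bracket is even in $y$ and the second is odd. Hence

$$U(B(y,y))+\nabla_{U(y)}U(y)\ \text{ is a gradient}, \tag{3}$$

and, if $\nu>0$,

$$\Delta U(y)-U(Ay)\ \text{ is a gradient}. \tag{4}$$

Put $\langle y,z\rangle_U=\int g(U(y),U(z))$. As in [11], pairing (3) with $U(y)$ gives $\langle B(y,y),y\rangle_U=0$. This is the "only if" part of Theorem A.

For divergence-free $X$ we have the standard identities

$$\int g(\Delta_HX,X)=\tfrac12\int|dX^\flat|^2,\qquad \int g(\Delta_DX,X)=\tfrac12\int|\mathcal L_Xg|^2, \tag{5}$$

where $|T|^2=\sum_{i,j}T_{ij}^2$ in an orthonormal frame. Since $\Delta_B=\frac12(\Delta_H+\Delta_D)$, all three Laplacians are symmetric and nonnegative on divergence-free fields. Pairing (4) with $U(z)$ shows that $A$ is symmetric and nonnegative for $\langle\,,\rangle_U$. If $A$ is invertible, it is positive definite.

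This proves $1\Rightarrow2$ in Theorem B. The implication $3\Rightarrow1$ follows from (1) and the fact, recalled next, that left-invariant fields are divergence-free.

### Left-invariant fields

We work in Arnold's setting of left-invariant metrics [1]; see also [10]. Let $M$ be a compact Lie group, or a compact quotient $\Lambda\backslash G$ by a discrete subgroup, with a left-invariant metric. Identify the Lie algebra $\mathfrak g$ with the left-invariant fields. Each has constant divergence, which must be zero since $M$ is compact.

For $X\in\mathfrak g$, the fields $\nabla_XX$, $\Delta_HX$ and $\Delta_DX$ lie in $\mathfrak g$. Koszul's formula gives

$$g(\nabla_XX,Z)=g([Z,X],X)\qquad(Z\in\mathfrak g). \tag{6}$$

For an orthonormal basis $(v_i)$ of $\mathfrak g$, the identities (5) become

$$g(\Delta_HX,X)=\tfrac12\sum_{i,j}g(X,[v_i,v_j])^2,\qquad g(\Delta_DX,X)=\sum_i\big|[X,v_i]\big|_g^2+\operatorname{tr}(\operatorname{ad}_X^2). \tag{7}$$

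### Tao's lemma

We use the following observation from [11, Lemma 6.1]. For $B\in\mathcal C_n$, define a linear map $S:\mathbb R^n\to\mathfrak{so}(n)$ by

$$\langle S(y)v,w\rangle=\tfrac23\big(\langle B(y,v),w\rangle-\langle B(y,w),v\rangle\big).$$

Polarizing the conservation law gives $\langle B(y,y),w\rangle=-2\langle B(y,w),y\rangle$. Therefore $S(y)y=B(y,y)$.

## 3. Proof of Theorem A

The idea is to store the coefficients of the ODE in the state. We replace $y$ by the rank-one matrix $yb^T$, where the constant vector $b$ selects the equation.

Fix any $B_1,\dots,B_k\in\mathcal C_n$, with associated maps $S_1,\dots,S_k$. For $b\in\mathbb R^k$ put $B_b=\sum_jb_jB_j$.

Let $\mathfrak g$ be a Lie algebra with an inner product $\langle\,,\rangle$ and orthogonal subspaces $\mathfrak k=\mathfrak{so}(n)$ and $\mathfrak p=\mathbb R^{n\times k}$ such that:

- (P1) for $S\in\mathfrak k$, the map $\operatorname{ad}_S$ is skew, and $[S,z]$ is the matrix product $Sz\in\mathfrak p$ for every $z\in\mathfrak p$;
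- (P2) $\langle[Z,z],z\rangle=0$ for all $Z\in\mathfrak g$ and $z\in\mathfrak p$.

We need two examples.

* The first is $\mathfrak{so}(n)\ltimes\mathbb R^{n\times k}$, with the orthogonal sum of the Frobenius products. The corresponding manifold is
$$\mathbb Z^{n\times k}\backslash\big(SO(n)\ltimes\mathbb R^{n\times k}\big)=SO(n)\times\mathbb T^{nk}.$$
* The second is $\mathfrak{so}(N)$ for $N\ge n+k$, with $\langle X,Y\rangle=-\frac12\operatorname{tr}XY$. The matrices $E_{ab}=e_ae_b^T-e_be_a^T$, $a<b$, form an orthonormal basis. Here $\mathfrak k$ is the upper left block, and $z\in\mathfrak p$ is identified with $\sum z_{aj}E_{a,n+j}$.

Define $\sigma:\mathfrak g\to\mathfrak g$ to be zero on $\mathfrak p^\perp$, and on $\mathfrak p$ by

$$\sigma z=\sum_{j=1}^kS_j(z_j)\in\mathfrak k,$$

where $z_j$ is the $j$th column of $z$. Its adjoint $\sigma^*$ vanishes on $\mathfrak p$. For small $\varepsilon>0$ the operator

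$$\gamma_0=I-\varepsilon(\sigma+\sigma^*) \tag{8}$$

is positive definite.

**Lemma 1.** *For the left-invariant metric $g(X,Y)=\langle\gamma_0^{-1}X,Y\rangle$ and any $b\ne0$, the map*

$$U_b(y)=\varepsilon^{-1}\gamma_0(yb^T)$$

*is injective and satisfies $\nabla_{U_b(y)}U_b(y)=-U_b(B_b(y,y))$.*

*Proof.* Injectivity is clear. Let $z\in\mathfrak p$ and $X=\gamma_0z=z-\varepsilon\sigma z$. By (6), (P2) and (P1),

$$g(\nabla_XX,Z)=\langle[Z,X],z\rangle=\varepsilon\langle[\sigma z,Z],z\rangle=-\varepsilon\langle Z,[\sigma z,z]\rangle .$$

Thus $\nabla_XX=-\gamma_0[\varepsilon\sigma z,z]$. For $z=\varepsilon^{-1}yb^T$ we have $\varepsilon\sigma z=\sum_jb_jS_j(y)$. Hence $[\varepsilon\sigma z,z]=\varepsilon^{-1}B_b(y,y)b^T$. ∎

Take $k=d_n+1$, let $B_1,\dots,B_{k-1}$ be a basis of $\mathcal C_n$, and let $B_k=0$. Every element of $\mathcal C_n$ is $B_b$ for some $b\neq0$. Every conservative $B$ lies in $\mathcal C_n$ after a linear change of variables. The metric in Lemma 1 does not depend on $b$, and it tends to $\langle\,,\rangle$ as $\varepsilon\to0$. The two examples, with $N=n+k$ in the second, give Theorem A. ∎

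## 4. Proof of Theorem B

The subspaces in Lemma 1 need not be invariant under any Laplacian. We therefore enlarge the group so that $\mathfrak{so}(N)$ becomes the fixed subalgebra of a finite group of isometries. The additional directions leave the nonlinear term on this subalgebra unchanged, but they contribute to the Laplacians. We choose the metric in those directions to make the contributions exactly what is needed.

### 4.1. Three operators

Let $\mathfrak s=\mathfrak{so}(N)$, with $N\ge5$ and the inner product above. Let $\operatorname{Sym}(\mathfrak s)$ be its space of symmetric endomorphisms. For $\gamma,R\in\operatorname{Sym}(\mathfrak s)$, with $\gamma$ positive definite, define $H(\gamma),D(\gamma),L(R)\in\operatorname{Sym}(\mathfrak s)$ by

$$\begin{aligned}
\langle H(\gamma)X,X\rangle&=-\tfrac12\operatorname{tr}(\gamma\operatorname{ad}_X\gamma\operatorname{ad}_X),\\
\langle D(\gamma)X,X\rangle&=-\operatorname{tr}(\gamma\operatorname{ad}_X\gamma^{-1}\operatorname{ad}_X)+\operatorname{tr}(\operatorname{ad}_X^2),\\
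\langle L(R)X,X\rangle&=-\operatorname{tr}(R\operatorname{ad}_X^2).
\end{aligned}$$

The derivative of $H$ at $I$ is the linear map $L$.

Suppose $\gamma$ is diagonal, say $\gamma E_{ab}=\gamma_{ab}E_{ab}$ with $\gamma_{ab}=\gamma_{ba}$. Then $\gamma$, and hence $H(\gamma)$ and $D(\gamma)$, commute with conjugation by diagonal sign matrices. The lines $\mathbb RE_{ab}$ carry distinct characters of that group, so $H(\gamma)$ and $D(\gamma)$ are diagonal too.

Up to sign, $\operatorname{ad}_{E_{ab}}$ interchanges $E_{ac}$ and $E_{bc}$ for each $c\ne a,b$, and it kills the other basis vectors. The eigenvalues on $E_{ab}$ are therefore

$$H(\gamma)_{ab}=\sum_{c\ne a,b}\gamma_{ac}\gamma_{bc},\qquad D(\gamma)_{ab}=\sum_{c\ne a,b}\Big(\frac{\gamma_{ac}}{\gamma_{bc}}+\frac{\gamma_{bc}}{\gamma_{ac}}-2\Big). \tag{9}$$

In particular, $H(I)=(N-2)I$, $D(I)=0$ and $L(I)=(2N-4)I$.

**Lemma 2.** *For $N\ge5$, the map $L:\operatorname{Sym}(\mathfrak s)\to\operatorname{Sym}(\mathfrak s)$ is invertible.*

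*Proof.* Suppose $L(R)=0$. Let $Y_i$ be an orthonormal eigenbasis of $R$, with eigenvalues $t_i$. Put $Q=-\sum_it_iY_i^2$, a symmetric $N\times N$ matrix. For all $X\in\mathfrak s$,

$$0=\sum_it_i\big|[X,Y_i]\big|^2=-\operatorname{tr}(X^2Q)-\sum_it_i\operatorname{tr}(XY_iXY_i). \tag{10}$$

Taking $X=uv^T-vu^T$, with $u,v\in\mathbb R^N$ orthonormal, gives

$$u^TQu+v^TQv=2\sum_it_i(u^TY_iv)^2. \tag{11}$$

Sum over $v$ in an orthonormal basis of $u^\perp$. The right side sums to $2\sum_it_i|Y_iu|^2=2u^TQu$. Thus

$$(N-4)\,u^TQu+\operatorname{tr}Q=0 .$$

Summing over an orthonormal basis of vectors $u$ gives $(2N-4)\operatorname{tr}Q=0$. It follows that $Q=0$.

Now define

$$\Theta(u,v,u',v')=\sum_it_i(u^TY_iv)(u'^TY_iv').$$

This tensor is skew in each pair and symmetric under exchange of the pairs. By (11), $\Theta(u,v,u,v)=0$ for orthonormal $u,v$, and hence for all $u,v$. Polarizing in $v$ gives $\Theta(u,v,u,w)=0$. So $\Theta$ is also skew in its first and third arguments, and is therefore alternating. Consequently

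$$\sum_it_i\operatorname{tr}(XY_iXY_i)=\sum_{a,b,c,d} X_{ab}X_{cd}\Theta_{bcda}=-\sum_{a,b,c,d} X_{ab}X_{cd}\Theta_{abcd}=-4\langle RX,X\rangle .$$

By (10), $R=0$. ∎

### 4.2. A family of metrics on $G_N$

Let $\Gamma=(\mathbb Z/2)^2$, with characters $\chi_0=1,\chi_1,\chi_2,\chi_3$. Regard $SO(N)^4$ as the group of maps $\Gamma\to SO(N)$. Identify the abelian Lie algebra $\mathfrak t$ of the torus factor with the vector space $\mathfrak s$.

An element of the Lie algebra of $G_N$ is then a pair $\big(\sum_{r=0}^3X_r\chi_r,\ \tau\big)$, with $X_r\in\mathfrak s$ and $\tau\in\mathfrak t$. The subspace $\mathfrak t$ is central, and

$$[X\chi_r,Y\chi_s]=[X,Y]\chi_r\chi_s .$$

Given positive definite $\gamma_0,\gamma_1,\gamma_3,R\in\operatorname{Sym}(\mathfrak s)$, put $\gamma_2=I$ and define a left-invariant metric by

$$\Big|\Big(\sum_rX_r\chi_r,\ \tau\Big)\Big|_g^2=\sum_{r=0}^3\langle\gamma_r^{-1}X_r,X_r\rangle+\big|\tau+R^{1/2}X_2\big|^2. \tag{12}$$

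We identify $\mathfrak s$ with the subalgebra $\mathfrak s\chi_0$.

**Lemma 3.** *For $X\in\mathfrak s$, the field $\nabla_XX$ lies in $\mathfrak s$ and is the same as for the metric $\langle\gamma_0^{-1}\cdot,\cdot\rangle$ on $SO(N)$. Moreover,*

$$\Delta_HX=\mathbf H\gamma_0^{-1}X,\qquad \Delta_DX=\gamma_0\mathbf DX,$$

*where*

$$\mathbf H=\sum_{r=0}^3H(\gamma_r),\qquad \mathbf D=L(R)+\sum_{r=0}^3D(\gamma_r).$$

*Proof.* Let $h\in\Gamma$ act on maps $\Gamma\to SO(N)$ by translation, and on the torus by multiplication by $\chi_2(h)$. This is an automorphism of $G_N$. It multiplies $X_r$ by $\chi_r(h)$ and $\tau$ by $\chi_2(h)$, so it preserves (12) and is an isometry.

The fixed subalgebra of $\Gamma$ is exactly $\mathfrak s$. Hence $\nabla_XX$, $\Delta_HX$ and $\Delta_DX$ lie in $\mathfrak s$. The first assertion now follows from (6) with $Z\in\mathfrak s$.

Let $(E_\alpha)$ be an orthonormal basis of $(\mathfrak s,\langle\,,\rangle)$. An orthonormal basis for (12) consists of

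$$(\gamma_r^{1/2}E_\alpha\,\chi_r,\,0)\quad(r=0,1,3),\qquad (E_\alpha\chi_2,\,-R^{1/2}E_\alpha),\qquad(0,E_\alpha).$$

Insert this basis into (7), and put $z=\gamma_0^{-1}X$. The bracket of two basis vectors can have a $\chi_0$ component only if they carry the same character. Thus

$$g(\Delta_HX,X)=\tfrac12\sum_r\sum_{\alpha,\beta}\big\langle z,[\gamma_r^{1/2}E_\alpha,\gamma_r^{1/2}E_\beta]\big\rangle^2=\langle\mathbf Hz,z\rangle .$$

In the second formula of (7), the last term of (12) contributes

$$\sum_\alpha\big|R^{1/2}[X,E_\alpha]\big|^2=\langle L(R)X,X\rangle .$$

The other terms, together with the trace, contribute $\sum_r\langle D(\gamma_r)X,X\rangle$. So $g(\Delta_DX,X)=\langle\mathbf DX,X\rangle$.

Both Laplacians are $g$-symmetric operators on $\mathfrak s$. Polarization gives the stated formulas. ∎

### 4.3. Choosing the parameters

**Proposition 4.** *Let $A$ be a symmetric positive definite $n\times n$ matrix, let $B_1,\dots,B_k\in\mathcal C_n$, and let $N=\max(5,n+k+1)$. There is a left-invariant metric on $G_N$ such that, for each $b\in\mathbb R^k\setminus\{0\}$, some injective linear map $U_b$ into the left-invariant fields satisfies* (1) *with $B=B_b$.*

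*Proof.* After an orthogonal change of variables, $A=\operatorname{diag}(\alpha_1,\dots,\alpha_n)$. Take $\mathfrak p\subset\mathfrak s$ and $\sigma$ as in Section 3. Thus $\mathfrak p$ is spanned by the $E_{aj}$ with $a\le n<j\le n+k$. The index $N$ is not among these $j$.

*Step 1: produce a multiple of $A$ when $\varepsilon=0$.* For a large constant $\kappa$, put

$$\lambda_a=\kappa\alpha_a-(4N-9)>0\qquad(1\le a\le n).$$

Let $\gamma_3$ be diagonal, with eigenvalue $\lambda_a$ on $E_{aN}$ for $a\le n$, and eigenvalue $1$ on every other basis vector. By (9), for $E_{aj}\in\mathfrak p$,

$$H(\gamma_3)E_{aj}=(N-3+\lambda_a)E_{aj},\qquad D(\gamma_3)E_{aj}=(\lambda_a+\lambda_a^{-1}-2)E_{aj}.$$

Let $J\in\operatorname{Sym}(\mathfrak s)$ vanish on $\mathfrak p^\perp$ and satisfy $JE_{aj}=\lambda_a^{-1}E_{aj}$ on $\mathfrak p$. Using Lemma 2, set

$$R_*=L^{-1}\big((4N-7)I-J\big).$$

As $\kappa\to\infty$ we have $J\to0$, so $R_*\to\frac{4N-7}{2N-4}I$. Fix $\kappa$ so large that $R_*$ is positive definite. Define

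$$\mathbf H_*=3H(I)+H(\gamma_3),\qquad \mathbf D_*=L(R_*)+D(\gamma_3).$$

On $E_{aj}\in\mathfrak p$, both operators have eigenvalue $\lambda_a+4N-9=\kappa\alpha_a$. In matrix notation,

$$\mathbf H_*z=\mathbf D_*z=\kappa Az\qquad(z\in\mathfrak p=\mathbb R^{n\times k}). \tag{13}$$

*Step 2: correct exactly for small $\varepsilon>0$.* Let $\gamma_0$ be given by (8). For $K\in\operatorname{Sym}(\mathfrak s)$, put

$$K^\varepsilon=K-\varepsilon(\sigma K+K\sigma^*)\in\operatorname{Sym}(\mathfrak s).$$

Since $\sigma^*$ vanishes on $\mathfrak p$, (13) gives

$$\mathbf H_*^\varepsilon z=\mathbf D_*^\varepsilon z=\kappa\,\gamma_0(Az)\qquad(z\in\mathfrak p). \tag{14}$$

By Lemma 2 and the inverse function theorem, $H$ is a diffeomorphism from a neighbourhood of $I$ onto a neighbourhood of $H(I)$. The right side of the equation

$$H(\gamma_1)=\mathbf H_*^\varepsilon-H(\gamma_0)-H(I)-H(\gamma_3)$$

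tends to $H(I)$ as $\varepsilon\to0$. So for small $\varepsilon$ the equation has a positive definite solution $\gamma_1$, and $\gamma_1\to I$.

Next define

$$R=L^{-1}\Big(\gamma_0^{-1}\mathbf D_*^\varepsilon\gamma_0^{-1}-D(\gamma_0)-D(\gamma_1)-D(\gamma_3)\Big).$$

Then $R\to R_*$ as $\varepsilon\to0$. Fix $\varepsilon>0$ so small that $\gamma_0$, $\gamma_1$ and $R$ are positive definite. For the resulting metric (12),

$$\mathbf H=\mathbf H_*^\varepsilon,\qquad \gamma_0\mathbf D\gamma_0=\mathbf D_*^\varepsilon .$$

Lemma 3 and (14) now give

$$\Delta_H(\gamma_0z)=\Delta_D(\gamma_0z)=\kappa\,\gamma_0(Az)\qquad(z\in\mathfrak p). \tag{15}$$

*Step 3: rescale.* Replace $g$ by $\kappa g$. This preserves the Levi-Civita connection and divides the Laplacians by $\kappa$.

Let $U_b(y)=\varepsilon^{-1}\gamma_0(yb^T)$. Lemmas 1 and 3 give the first identity in (1). Since $A(yb^T)=(Ay)b^T$, equation (15) gives $\Delta_HU_b(y)=\Delta_DU_b(y)=U_b(Ay)$. Their average is $\Delta_BU_b(y)$. No choice of metric involved $b$. ∎

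For $2\Rightarrow3$ in Theorem B, choose orthonormal coordinates for the given inner product and apply Proposition 4 with $k=1$. For the last assertion, apply it to a basis of $\mathcal C_n$ together with the zero map. This completes the proof of Theorem B. ∎

**Remark.** The dependence of the metric on $A$ is unavoidable. By (4), eigenvectors of $A$ give eigenfields of the Stokes operator of $(M,g)$. This operator is symmetric on a separable Hilbert space, so it has only countably many eigenvalues.

## 5. Proof of Corollary C

If $U$ satisfies (1), then $U(y(t))$ solves (NS) with $\nu=1$, $p=0$ and force $f=U(c)$ exactly when

$$\dot y=B(y,y)-Ay+c .$$

We apply this on $\mathbb R^{n+1}$, with coordinates $(y,s)$.

**(a)** Translate so that $y_0=0$, and write

$$F(y)=B(y,y)+Ky-Ay+c,$$

with $K$ skew and $A$ symmetric. The assumed bound forces the cubic form $\langle B(y,y),y\rangle$ to vanish and $A$ to be positive definite. Consider

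$$\dot y=B(y,y)+sKy-Ay+c,\qquad \dot s=-s+1 .$$

Its quadratic part conserves $|y|^2+s^2$, and its damping $A\oplus1$ is symmetric and positive definite. Theorem B applies. The hyperplane $s=1$ is invariant and carries the equation $\dot y=F(y)$.

For the Lorenz field

$$F(y)=\big(\alpha(y_2-y_1),\ \rho y_1-y_2-y_1y_3,\ y_1y_2-\beta y_3\big),$$

take $y_0=(0,0,\rho+\alpha)$. Then

$$\langle F(y),y-y_0\rangle=-\alpha y_1^2-y_2^2-\beta y_3^2+\beta(\rho+\alpha)y_3,$$

which satisfies the hypothesis.

**(b)** Consider

$$\dot y=B(y,y)+sy-y,\qquad \dot s=-|y|^2-s+2 .$$

Again the quadratic part conserves $|y|^2+s^2$, and now the damping is the identity. The sphere $\{|y|=1,\ s=1\}$ is invariant and carries $\dot y=B(y,y)$. ∎

## 6. Proof of Theorem D

### (a) The dyadic model

Let $m=\dim M$ and $\omega(y)=d\,U(y)^\flat$. Recall that $(\nabla_XX)^\flat=\mathcal L_XX^\flat-\frac12d|X|^2$. Lowering the index in (3) and applying $d$ gives

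$$\omega(B(y,y))=-\mathcal L_{U(y)}\omega(y). \tag{16}$$

Fix $x\in M$ and independent vectors $v,w\in T_xM$. Define the linear form $\ell(y)=\omega(y)_x(v,w)$. We claim that

$$\text{the quadratic form }y\mapsto\ell(B(y,y))\text{ has rank at most }6(m-1). \tag{17}$$

Indeed, in coordinates with $\partial_1=v$ and $\partial_2=w$ at $x$,

$$(\mathcal L_U\omega)_{12}=\sum_{i=1}^mU^i\,\partial_i\omega_{12}+(\partial_1U^1+\partial_2U^2)\,\omega_{12}+\sum_{i=3}^m\big(\partial_1U^i\,\omega_{i2}+\partial_2U^i\,\omega_{1i}\big).$$

At $x$ this is a sum of $3m-3$ products of two linear forms in $y$. Each product has rank at most two, which proves (17).

Now let $B$ be the dyadic model (2), and write $u_j=U(e_j)$ and $\omega_j=\omega(e_j)$. For $j<n$ we have $B(e_j,e_j)=c_je_{j+1}$.

First, $\omega_{n-1}$ is not identically zero. Otherwise $\nabla_{u_{n-1}}u_{n-1}$ would be a gradient. By (3), $u_n$ would then be a divergence-free gradient, hence zero, contradicting injectivity.

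Second, (16) gives $c_j\omega_{j+1}=-\mathcal L_{u_j}\omega_j$. So any nonempty open set on which $\omega_{j+1}$ is nowhere zero contains a nonempty open set on which $\omega_j$ is nowhere zero. By descending induction, there is a point $x$ where $\omega_1,\dots,\omega_{n-1}$ are all nonzero.

For generic $v,w\in T_xM$, the numbers $\ell_j=\ell(e_j)$ with $j<n$ are then all nonzero. We have

$$\ell(B(y,y))=\sum_{j=1}^{n-1}c_j\big(\ell_{j+1}y_j^2-\ell_jy_jy_{j+1}\big).$$

The matrix of this form is tridiagonal, with all entries adjacent to the diagonal nonzero. Deleting its first column and last row leaves an invertible triangular matrix, so its rank is at least $n-1$. By (17), $n-1\le6(m-1)$. ∎

The same proof applies, for every $n$, to the first $n$ modes of the infinite dyadic model; only the last diagonal entry changes. So on no compact manifold is there an injective linear map $U$ from finitely supported sequences to divergence-free fields satisfying (3) for that model.

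### (b) The generated Lie algebra

Call a subspace $E\subset\mathbb R^n$ *closed* if $B(E,E)\subset E$.

*Step 1: almost every $B\in\mathcal C_n$ has no closed subspace of dimension $r$ with $2\le r\le n-1$.*

Fix $E$ of dimension $r$. Every symmetric bilinear map $\beta:E\times E\to E^\perp$ is the corresponding component of some $B\in\mathcal C_n$. Namely, for $e\in E$ and $h\in E^\perp$, set

$$B(e+h,e+h)=\beta(e,e)-\beta_he,$$

where $\beta_h:E\to E$ is defined by $\langle\beta_he,e'\rangle=\langle\beta(e,e'),h\rangle$.

So closedness of $E$ is a linear condition on $B$ of codimension $(n-r)r(r+1)/2$. This exceeds the dimension $r(n-r)$ of the Grassmannian, which proves the claim.

*Step 2: pass to an irreducible representation.*

Let $B$ be as in Step 1. Suppose the fields of an embedding generate a Lie algebra $\mathfrak g$ of finite dimension $q$; otherwise there is nothing to prove. All elements of $\mathfrak g$ are divergence-free.

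Define an injective map $\mu:\mathbb R^n\to\mathfrak g^*$ by $\mu(y)(Z)=\int g(U(y),Z)$. Write $U=U(y)$. Using (3), integration by parts and $\int g(U,\nabla_ZU)=0$, we obtain

$$\mu(B(y,y))(Z)=\int g(U,\nabla_UZ)=\mu(y)([U,Z]).$$

In terms of the coadjoint action, this says $\mu(B(y,y))=-U(y)\cdot\mu(y)$. Hence the preimage under $\mu$ of any submodule of $\mathfrak g^*$ is closed.

Take a composition series $\mathfrak g^*=W_0\supset W_1\supset\cdots\supset0$. Let $W_i$ be the last term containing $\mu(\mathbb R^n)$, and put $W=W_i/W_{i+1}$. The induced map $w:\mathbb R^n\to W$ has a proper closed kernel, so $\dim\ker w\le1$.

The image $\mathfrak r$ of $\mathfrak g$ in $\operatorname{End}W$ has a faithful irreducible representation, so it is reductive [2, Ch. I, §6.4]. Write $\mathfrak r=\mathfrak h\oplus\mathfrak z$, with $\mathfrak h$ semisimple and $\mathfrak z$ central. By Schur's lemma, $\mathfrak z$ and the identity generate a field $\mathbb F\cong\mathbb R$ or $\mathbb C$. We have thus found linear maps $w:\mathbb R^n\to W$ and $\rho:\mathbb R^n\to\mathfrak h\oplus\mathbb F$ with

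$$w(B(y,y))=\rho(y)w(y),\qquad \dim\ker w\le1. \tag{18}$$

Here $W$ and $\mathfrak h$ have real dimension at most $q$.

*Step 3: count parameters.*

Up to isomorphism there are only countably many triples $(\mathbb F,\mathfrak h,W)$, where $\mathfrak h$ is real semisimple and $W$ is a finite-dimensional representation of $\mathfrak h$ over $\mathbb F$.

For a fixed triple, the solutions $(B,w,\rho)$ of (18) form a semialgebraic set. The pair $(w,\rho)$ determines $B$ up to a symmetric bilinear map into $\ker w$. So this set has dimension at most

$$n(\dim W+\dim\mathfrak h+2)+\tfrac12n(n+1).$$

Whenever this number is less than $d_n$, the projection of the set to $\mathcal C_n$ has measure zero. Discard all these projections. For every remaining $B$,

$$2q+2+\tfrac12(n+1)\ge\tfrac13(n^2-1).$$

This gives $q\ge n^2/6-n/4-17/12$. If evaluation at a point is injective on $\mathfrak g$, then $\dim M\ge q$. ∎

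### (c) Flat manifolds

By Bieberbach's theorem [3], a compact flat manifold is finitely covered by a flat torus. Embeddings pull back, so we may assume $M$ is a torus. There the three Laplacians agree and preserve divergence-free fields.

Let $u_i=U(e_i)$. A divergence-free gradient vanishes, so (4) gives $\Delta u_1=u_1$ and $\Delta u_2=5u_2$. The Fourier modes $e^{i\xi\cdot x}$ of $u_1$ have $|\xi|=1$, so those of $\nabla_{u_1}u_1$ have $|\xi|\le2$. Those of $u_2$ have $|\xi|=\sqrt5>2$.

Since $B(e_1,e_1)=e_2$, pairing (3) with $u_2$ gives

$$\int|u_2|^2=-\int g(\nabla_{u_1}u_1,u_2)=0 .$$

This contradicts injectivity. ∎

## 7. What remains open

Theorem D(c) uses viscosity, and does not settle Tao's question about the inviscid equations on flat tori. For unrestricted Euler embeddings, the least dimension sufficient for every conservative system in $n\geq2$ variables lies between $(n+5)/6$ and $n(n+1)/2$; we prove that the quadratic order is necessary only for the class in Theorem D(b). Theorem B does not treat singular $A$.
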